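\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bl}[1]{\langle #1\rangle}

\title{Star Removal in Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The front star of a language $L$ is the set of words $w$ such that $wL\subseteq L$. The tail of $L$ is the smallest language that gives $L$ back when it is multiplied on the left by the front star. Star removal consists of passing to the tail repeatedly, until the front star is trivial. One of the six open problems about regular languages listed by Brzozowski in 1980 asks whether this process always terminates. We show that it does not, by exhibiting a regular language over two letters from which infinitely many stars are removed. We also prove that it is undecidable whether the process terminates for a given binary regular language. Both results fail for one letter.
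\end{abstract}

\section{Introduction}

The \emph{front star} of a non-empty language $L$ is the largest language $S$ with $L=SL$, and the \emph{tail} of $L$ is the smallest language $R$ with $L=SR$. If $L$ is regular, then so are $S$ and $R$. Treating the tail in the same way, we obtain canonical decompositions
\[
 L=S_0R_1=S_0S_1R_2=S_0S_1S_2R_3=\cdots .
\]
The \emph{star removal problem} asks whether, for every regular $L$, some $S_n$ equals $\{\epsilon\}$. For example, $a^*b^*$ has $S_0=a^*$, $S_1=b^*$ and $S_2=\{\epsilon\}$.

Languages with a star as a left factor were studied in the 1960s by Paz and Peleg~\cite{PaPe65,PaPe68}, and stars themselves by Brzozowski~\cite{Brz67}. The closest earlier work is that of Brzozowski and Cohen~\cite{BrCo69}. They constructed the front star and the tail, and proved that every regular language is a finite product of stars and of languages that they call prime. That theorem provides some finite decomposition, but it does not say that the canonical one is finite. In 1980 star removal appeared in Brzozowski's list of six open problems about regular languages~\cite{Brz80}, next to star height, restricted star height, group complexity, regularity of non-counting classes, and optimality of prefix codes. Pin returned to the list 35 years later~\cite{Pin17}. We know of no solution there or in later work. Languages with a non-trivial front star, called \emph{comets}, were examined further in~\cite{HJK10,KoTr24}, and other product decompositions in~\cite{HSSWY07}. Here we answer the question in the negative, and show that termination is undecidable.

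The main obstacle is that each step subtracts a product of languages, and a word may be cut into two factors in many ways. Brzozowski, Jir\'askov\'a and Zou~\cite{BJZ09} observed that, for suffix-closed languages, the terms that different cuts contribute to a quotient of a product or a star are nested, so that all but one of them can be dropped. They used this to bound quotient complexity. We use a related notion: sets that are suffix-closed relative to a submonoid. Such a set makes the cuts in the second factor of a word redundant, and this lets us follow the process exactly through infinitely many steps. For undecidability we also use the arithmetic coding of counter machines due to Minsky~\cite{Min67} and Conway~\cite{Con72}.

\section{Front Stars and Tails}

Let $\Sigma$ be a finite alphabet. We write $L_w=\{x\mid wx\in L\}$ for the \emph{quotient} of $L\subseteq\Sigma^*$ by $w$, and we identify a word with the corresponding singleton. For non-empty $L$, put
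\[
 \sigma(L)=\{w\mid L\subseteq L_w\}=\{w\mid wL\subseteq L\},\qquad
 \tau(L)=L\setminus(\sigma(L)\setminus\epsilon)L .
\]

\begin{proposition}[\cite{BrCo69}]\label{prop:BC}
The front star of $L$ is $\sigma(L)$, and the tail of $L$ is $\tau(L)$. If $L$ is regular, then both are regular and can be computed from an automaton for~$L$.
\end{proposition}

The tail is non-empty, since it contains the shortest words of $L$. The \emph{number of stars} of $L$, denoted by $\nu(L)$, is the least $n$ with $\sigma(\tau^n(L))=\{\epsilon\}$, or $\infty$ if there is no such $n$. Star removal \emph{terminates} if $\nu(L)<\infty$.

The next proposition allows us to use several languages at once, and any number of letters.

\begin{proposition}\label{prop:code}
1. Let $M_1,\ldots,M_k\subseteq\Sigma^*$ be non-empty, let $\#_1,\ldots,\#_k$ be distinct new letters, and let $L=\bigcup_i M_i\#_i$. Then
\[
 \sigma(L)=\bigcap_i\sigma(M_i),\qquad
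 \tau(L)=\bigcup_i\bigl(M_i\setminus(\sigma(L)\setminus\epsilon)M_i\bigr)\#_i .
\]
2. Let $\varphi$ be a morphism that maps the letters to distinct words of $\{a,b\}^+$ of equal length. Then $\nu(\varphi(L))=\nu(L)$ for every non-empty $L$.
\end{proposition}

\begin{proof}
1. Every word of $L$ has exactly one new letter, at its end. So a word of $\sigma(L)$ has no new letter, and both formulas follow.

2. If $w\varphi(y)=\varphi(z)$, then comparing lengths gives $w=\varphi(x)$, where $z=xy$. Hence $\sigma(\varphi(L))=\varphi(\sigma(L))$ and $\tau(\varphi(L))=\varphi(\tau(L))$.
\qed
\end{proof}

\section{Suffix-Closed Sets in a Submonoid}

We now give a way to verify a guess about the successive front stars. Let $T$ be a submonoid of $\Sigma^*$. A set $G\subseteq T\setminus\epsilon$ is \emph{suffix-closed in $T$} if it contains every non-empty suffix of its words that belongs to $T$.

Let $1\le N\le\infty$, and let $E_n$, for $0\le n<N$, be pairwise disjoint sets that are suffix-closed in $T$. Indices such as $n$ and $l$ are always finite. For a language $M$, define
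\[
 M[0]=M,\qquad M[n+1]=M[n]\setminus E_nM[n]\quad(n<N).
\]
We call $M$ \emph{admissible} if $\epsilon\in M$ and, for all $n<N$, $w\in E_n$ and $y\in M[n]$:
\begin{description}
\item[(A1)] $wy\in M$;
\item[(A2)] if $wy=sz$ with $l<n$, $s\in E_l$ and $z\in M[l]$, then $w\in sT$ or $s\in wT$.
\end{description}

\begin{lemma}\label{lem:suffix}
Let $M$ be admissible, $w\in E_n$ and $y\in M[n]$. Then $wy\in M[n]$ if and only if $w\in T[n]$.
\end{lemma}

\begin{proof}
Fix $n$ and $y$. We prove by induction on $l\le n$ that, for all $w\in E_n$, we have $wy\in M[l]$ if and only if $w\in T[l]$. For $l=0$ both statements are true. For the step from $l<n$ to $l+1$, it suffices to show that $wy\in E_lM[l]$ if and only if $w\in E_lT[l]$.

Let $w=sv$ with $s\in E_l$ and $v\in T[l]$. Since $E_l$ and $E_n$ are disjoint, $v$ is non-empty, and so $v\in E_n$. By the induction hypothesis, $vy\in M[l]$. Thus $wy\in E_lM[l]$.

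Conversely, let $wy=sz$ with $s\in E_l$ and $z\in M[l]$. If $s=wu$ with $u\in T$, then $u$ is non-empty, so $u\in E_l$ and $y=uz\notin M[l+1]$. This contradicts $y\in M[n]$. By (A2), therefore, $w=sv$ with $v\in T$. As before $v\in E_n$, and $vy=z\in M[l]$ gives $v\in T[l]$.
\qed
\end{proof}

Let $\cM$ be a finite non-empty family of admissible languages. Take a new letter $\#_M$ for each $M\in\cM$, and put
\[
 L(\cM)=\bigcup_{M\in\cM}M\#_M,\qquad
 W_n=\bigcap_{M\in\cM}\sigma(M[n])\setminus\epsilon\quad(n\le N).
\]

\begin{remark}\label{rem:eps}
For $M\in\cM$ we have $\epsilon\in M[n]$. Hence $W_n\subseteq M[n]$, and $W_n$ is disjoint from $E_l$ for $l<n$.
\end{remark}

\begin{theorem}[Successive Stars]\label{thm:stars}
Suppose that $W_n\subseteq E_n$ for all $n<N$. Then\\
1. $W_n=E_n\cap T[n]$ for $n<N$.\\
2. The front star of $\tau^n(L(\cM))$ is $\epsilon\cup W_n$ for $n\le N$.
\end{theorem}

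\begin{proof}
1. Let $w\in E_n$ and $M\in\cM$. By Lemma~\ref{lem:suffix}, the non-empty set $wM[n]$ is contained in $M[n]$ if $w\in T[n]$, and is disjoint from $M[n]$ otherwise.

2. The same dichotomy gives $M[n]\setminus W_nM[n]=M[n+1]$. By Proposition~\ref{prop:code} and induction, $\tau^n(L(\cM))=\bigcup_M M[n]\#_M$, and the front star of this language is $\epsilon\cup W_n$.
\qed
\end{proof}

\section{Languages of Tokens}

Next we construct the monoid $T$ and the admissible languages. The counterexample uses only the case $p=5$ and $\ell_i(n)=n$ of this section, in which all references to types greater than $5$ can be ignored.

Let $p\ge5$ be odd, and let $\Sigma=\{0,1,\ldots,p\}$. The letters $1,\ldots,p$ are called \emph{types}. The types $1,3,5,7$ are \emph{opening}, and no others are. The \emph{clock} $\pi(i)$ of a type $i$ is given by
\[
 \pi(1)=1,\qquad \pi(2)=\pi(4)=\pi(6)=4,\qquad \pi(3)=\pi(5)=\pi(7)=5,
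\]
and $\pi(2k)=\pi(2k+1)=2k$ for $k\ge4$. Thus $\pi(\pi(i))=\pi(i)$, and $\pi(i)$ is opening exactly when $i$ is. Each type $i$ has a function $\ell_i(n)=c_in+d_i$, with integers $c_i\ge1$ and $d_i\ge0$. We require that $\ell_{\pi(i)}=\ell_i$ for all $i$, and $\ell_i=\ell_1$ for $i\le7$.

The \emph{block} of type $i$ and \emph{level} $n\ge0$ is the word
\[
 \bl{i,n}=0\,(12\cdots p)^{\ell_i(n)}\,12\cdots i .
\]
If $e$ is non-empty and both $h$ and $he$ are blocks, then the first letter of $e$ determines the type of $h$, and the last letter of $e$ is the type of $he$. Let $q$ and $v_i$ be the non-empty words such that, for all $n$,
\[
 \bl{2,n}\,q=\bl{3,n+1},\qquad \bl{\pi(i),n}\,v_i=\bl{i,n+2}.
\]

The \emph{tokens} are the blocks of types other than $1$ and the words $v_j\bl{1,n}$, for $1\le j\le p$ and $n\ge0$. A token contains exactly one $0$, and it has the type and level of the block that begins there. The set $C$ of tokens is regular. Since $v_j$ ends in $j$, no token is a proper suffix of another. So every word of $C^*$ has a unique factorization into tokens, and each of its suffixes in $C^*$ is a final segment of this factorization. The type and the level $\lambda(x)$ of $x\in C^+$ are those of its last token.

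Let $T$ consist of $\epsilon$ and the words of $C^+$ whose first token has an opening type. This is a regular submonoid of $\Sigma^*$. When we write a word of $T$ as $rh$, with $h$ a token, we have $r\in T$, and $r\ne\epsilon$ if the type of $h$ is not opening.

A \emph{schedule} is a sequence of sets $E_n$, $n<N$, that are suffix-closed in $T$, such that all words of $E_n$ have level $n$ and the following hold. Here $rh\in T$, and $h$ is a token of type $i$ and level $n<N$.
\begin{description}
\item[(S1)] If $\pi(i)=i$, then $rh\in E_n$.
\item[(S2)] If $i=2$, then $rh\in E_n$ if and only if $\lambda(r)\ge n+2$. If $i=6$, then $rh\in E_n$ only if $\lambda(r)\ge n+2$.
\item[(S3)] If $i=3$, then $rh\in E_n$ if and only if $r=\epsilon$ or $\lambda(r)\le n$.
\end{description}
Fix a schedule, and let $E=\bigcup_nE_n$. Put
\[
 F_0=\{r\bl{3,0}\in T\mid r\neq\epsilon,\ \lambda(r)\ge1\}\cup
     \{r\bl{j,m}\in T\mid j\in\{2,6\},\ \lambda(r)\le1\}.
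\]
A \emph{filter} is a set $F$ with $F_0\subseteq F\subseteq T\setminus E$ such that the words of $F\setminus F_0$ have non-opening types, and membership of a word of $T$ in $F$ depends only on its last two tokens. Every word of a filter has at least two tokens, and $F_0$ itself is a filter.

\begin{remark}\label{rem:short}
Let $e$ contain no $0$, and let $M=T\cup Te$. Then $\epsilon$ and $e$ are the only words of $M$ without a $0$, and they lie in every $M[n]$. Hence $E_l\cup E_le$ is disjoint from $M[n]$ for $l<n$. Conversely, a word of $M\setminus M[n]$ with exactly one $0$ lies in $E_l\cup E_le$ for some $l<n$.
\end{remark}

A \emph{link} from type $i$ to type $j$, where $i$ is not opening and $j\ne1$, is a word $e$ without a $0$ that begins with the cyclic successor of $i$ in $1,\ldots,p$, ends in $j$, and has the following properties. Whenever $r\bl{i,m}\in E$ and $\bl{i,m}e=\bl{j,m'}$,
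\begin{description}
\item[(L1)] $m'=m$ or $r\bl{j,m'}\notin E$;
\item[(L2)] if $j$ is opening and $r\in E$, then $\lambda(r)>m'>m$ and $\bl{j,m'}\in E$.
\end{description}
By (S2) and (S3), the word $q$ is a link from $2$ to $3$. For (L2), note that $r\in E$ implies $m+1<\lambda(r)<N$.

\begin{lemma}\label{lem:adm}
The following languages $M$ are admissible:\\
1. $T\setminus F$, where $F$ is a filter.\\
2. $T\cup Te$, where $e$ is a link.\\
3. $T\cup Te$, where $e=23\cdots j$ and $j\in\{2,6\}$.
\end{lemma}

\begin{proof}
Let $w\in E_n$ and $y\in M[n]$. Condition (A1) is clear in cases 2 and~3. In case~1, suppose that $wy\in F$. Then $y\neq\epsilon$, because $w\in E$. Also $y$ cannot have two or more tokens, because $y\notin F$. So $y$ is a single token, which is opening. This forces $y=\bl{3,0}$ and $n=\lambda(w)\ge1$. But $\bl{3,0}\in E_0$, and so $y\notin M[1]$, a contradiction.

For (A2), let $wy=sz$ with $l<n$, $s\in E_l$ and $z\in M[l]$. Suppose first that $y$ and $z$ are both in $T$, or both in $Te$. Then $wt=st'$ for some $t,t'\in T$. By unique factorization, one of $w,s$ is the other followed by an initial segment of the tokens of $t$ or $t'$, and such a segment is in $T$. This completes case~1.

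Otherwise we can name the two words so that $\{x,x'\}=\{w,s\}$ and
\[
 xte=x't',\qquad t,t'\in T,
\]
where $te$ and $t'$ are the corresponding words among $y,z$. The words $xt$ and $x't'$ have the same number $k$ of tokens. We claim that they have the following forms, with $r\in C^*$.

In case 2, let $e$ be a link from $i$ to $j$. Appending $e$ to the last block of $xt$ gives a block. Therefore
\begin{equation}\label{eq:link}
 xt=r\bl{i,m},\qquad x't'=r\bl{j,m'}.
\end{equation}

In case 3, the same argument shows that the last token of $xt$ is some $v_i\bl{1,m}$. Thus $xt=r'v_i\bl{1,m}$ and $x't'=r'v_i\bl{j,m}$, where both $r'$ and $r'v_i$ are in $C^*$. Since $v_i$ has no $0$, the word $r'$ is non-empty. Its last token $g$ has type $\pi(i)$, and $gv_i$ is a token of type $i$ and level $\lambda(g)+2$. So the factorizations are
\begin{equation}\label{eq:clock}
 xt=r\cdot g\cdot v_i\bl{1,m},\qquad x't'=r\cdot gv_i\cdot\bl{j,m}.
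\end{equation}

In both cases the factorizations agree in their first $k-2$ tokens, and their tokens in position $k-1$ are both opening or both non-opening. Suppose that $t$ has at least two tokens, and at least as many as $t'$. Then $x$ has at most $k-2$ tokens, and so $x'=xu$ with $u\in C^*$. If $u\ne\epsilon$, then $u$ begins in the same position as $t$, hence with an opening token. Thus $x'\in xT$. The argument is symmetric in $t$ and $t'$. It remains to rule out the possibility that $t$ and $t'$ have at most one token each. Recall that $\lambda(x)\ne\lambda(x')$, and that $w$ is the one of higher level.

In~(\ref{eq:link}) we have $t=\epsilon$, since $i$ is not opening. So $r\bl{i,m}=x\in E$. By (L1), $t'$ is non-empty. Thus $t'=\bl{j,m'}$, the type $j$ is opening, and $r=x'\in E$. By (L2), we get $w=x'$, $n>m'$ and $y=t'\in E_{m'}$. This contradicts $y\in M[n]$, by Remark~\ref{rem:short}.

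In~(\ref{eq:clock}) we have $t'=\epsilon$, since $j$ is not opening. So $x'\in E_m$, and (S2) gives $\lambda(g)\ge m$. Since $\lambda(x)\ne m$, we must have $t=v_i\bl{1,m}$ and $x=rg$ with $\lambda(g)>m$. Hence $w=x$, $n>m$, and $y=te\in E_me$ by (S1). This again contradicts Remark~\ref{rem:short}.
\qed
\end{proof}

The roles of the types are as follows. As long as $\bl{3,n}$ is present in $T\cup Tq$, it keeps all words of level greater than $n$ out of the front star. It disappears at step~$n$. At the same step, the words of type $2$ turn $\bl{3,n+1}$ into the next such barrier. The types $1$, $4$ and $5$ move the threshold in (S2) forward. The next lemma makes this precise.

\begin{lemma}\label{lem:level}
Let $\cM$ contain $T\setminus F$ for a filter $F$, the languages $T\cup Tq$ and $T\cup T\cdot2$, and also $T\cup T\cdot23456$ if $p\ge7$. Let $n\le N$ and $w\in W_n$. Then $w\in T\setminus F$. Write $w=rh$, where $h$ is a token of level $m$. Then\\
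1. $m\le n$.\\
2. If $h$ has type $3$, then $r=\epsilon$ or $\lambda(r)\le m$.\\
3. If $h$ has type $2$ or $6$, then $\lambda(r)\ge m+2$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:eps}, $w\in M[n]$ for all $M\in\cM$. In particular $w\in T\setminus F$. Put $Y=T\cup Tq$.

1. Suppose that $m>n$. If $n=0$, then $\bl{3,0}\in T\setminus F$ but $w\bl{3,0}\in F_0$, contradicting $w\in W_0$. Now let $n\ge1$. Since $\bl{2,n-1}\notin T$, Remark~\ref{rem:short} gives $\bl{3,n}\in Y[n]$. By (S2), however, $w\bl{3,n}=w\bl{2,n-1}q\in E_{n-1}q$. So $w\bl{3,n}\notin Y[n]$, contradicting $w\in W_n$.

2. Suppose that $r\ne\epsilon$ and $\lambda(r)>m$. If $m=0$, then $w\in F_0$. If $m\ge1$, then $w=r\bl{2,m-1}q\in E_{m-1}q$, and so $w\notin Y[n]$. Both are impossible.

3. Let $h=\bl{j,m}$, $e=23\cdots j$ and $M=T\cup Te$. Suppose that $\lambda(r)\le m+1$. Since $w\notin F_0$, we have $\lambda(r)=k+2$ with $0\le k<m$. If $i$ is the type of $r$, then $r=r_0v_i$, where $r_0\in T$ has type $\pi(i)$ and level $k$. By (S1), $r_0\in E_k$. The word $z=v_i\bl{1,m}e$ is in $M$. Both its last block $\bl{j,m}$ and the block $\bl{1,m}$ have level $m>k$, so $z\in M[k]$ by Remark~\ref{rem:short}. Hence $w=r_0z\notin M[k+1]$, although $k+1\le n$. This is a contradiction.
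\qed
\end{proof}

\section{Termination of Star Removal}

\begin{theorem}[Non-Termination]\label{thm:main}
There is a regular language $L$ over a two-letter alphabet with $\nu(L)=\infty$.
\end{theorem}

\begin{proof}
Take $p=5$ and $\ell_i(n)=n$. Then $\bl{i,n}=0(12345)^n1\cdots i$, and
\[
\begin{array}{lll}
 q=345123, & v_1=2345123451,\quad & v_2=51234512,\\
 v_3=12345123,\quad & v_4=5123451234, & v_5=1234512345.
\end{array}
\]
Let $N=\infty$. For $p=5$, conditions (S1)--(S3) determine the sets $E_n$. Membership of a word of $T$ in $E_n$ depends only on its last two tokens, and every opening token of level $n$ is in $E_n$. So $E_n$ is suffix-closed in $T$, and we have a schedule. The family $\cM=\{T\setminus F_0,\ T\cup Tq,\ T\cup T\cdot2\}$ is admissible by Lemma~\ref{lem:adm}, and
\[
 L(\cM)=(T\setminus F_0)\#_1\ \cup\ T(\epsilon\cup345123)\#_2\ \cup\ T(\epsilon\cup2)\#_3
\]
is regular.

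Let $w\in W_n$. By Lemma~\ref{lem:level} and (S1)--(S3), we have $w\in E_m$ for some $m\le n$, and $m=n$ by Remark~\ref{rem:eps}. So Theorem~\ref{thm:stars} applies, and the front star of $\tau^n(L(\cM))$ is $\epsilon\cup(E_n\cap T[n])$.

The word $\bl{5,n}$ is in $E_n$. It is a single token of level $n$, so it is not in $E_lT$ for any $l<n$, and hence it is in $T[n]$. Thus no front star is trivial. Proposition~\ref{prop:code} now gives a binary language.
\qed
\end{proof}

With more types, the process can be made to stop exactly when a given computation halts.

\begin{theorem}[Undecidability]\label{thm:undec}
Let $L$ range over the non-empty binary regular languages, given by finite automata.\\
1. The problem whether $\nu(L)<\infty$ is recursively enumerable and undecidable.\\
2. No computable function of the number of quotients of $L$ bounds $\nu(L)$ whenever $\nu(L)$ is finite.
\end{theorem}

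\begin{proof}
By Proposition~\ref{prop:BC}, we can run the process. So the problem is recursively enumerable, and a computable bound would make it decidable. It remains to prove undecidability. We reduce from the problem whether a deterministic two-counter machine, started with both counters at zero, reaches its halting state. This problem is undecidable~\cite{Min67}. We assume that the start state is not the halting state.

\smallskip\noindent\emph{Coding the machine.}
Assign distinct primes $b_\alpha\ge5$ to the states $\alpha$, choose a prime $R>6\max b_\alpha$, and let $D=6R\prod b_\alpha$. A number $n\ge0$ is \emph{valid} if it is divisible by $R$ and by exactly one $b_\alpha$. It then represents the configuration with state $\alpha$ whose counters are the exponents of $2$ and $3$ in $n$. A valid number is \emph{starting} if it represents the initial configuration, \emph{halting} if $\alpha$ is the halting state, and \emph{running} if it is not halting.

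Let $n$ be running, and suppose that the next step leads to state $\beta$ and changes the counters by $\delta_1$ and $\delta_2$, where $|\delta_1|+|\delta_2|\le1$. Put
\[
 f(n)=a_\rho n,\qquad a_\rho=\frac{2^{\delta_1}3^{\delta_2}b_\beta}{b_\alpha R}.
\]
The properties just defined and the factor $a_\rho$ depend only on the residue $\rho$ of $n$ modulo~$D$. The number $f(n)$ is a positive integer less than $n/2$, and so $f(n)+2<n$. If $f(n)$ is valid, it represents the next configuration.

Let $H$ be the smallest set that contains all halting numbers, and contains a running number $n$ whenever it contains $f(n)$. If $H$ has a starting number, then the machine halts. Conversely, if the machine halts after $k$ steps from the start state $\alpha$, then the starting number $b_\alpha R^{k+1}$ is in $H$. Let $N-2$ be the least starting number in $H$, and let $N=\infty$ if there is none. We construct a regular language with exactly $N$ stars.

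\smallskip\noindent\emph{The schedule.}
We use the types $1,\ldots,7$ and, for each running residue $\rho$, two further types $Q_\rho$ and $P_\rho=Q_\rho+1$ with $Q_\rho$ even. Choose $c\ge1$ such that all the numbers $c/a_\rho$ are integers, and let $d$ be twice the largest of them. Put
\[
 \ell_i(n)=cn+d+1\quad(i\le7),\qquad
 \ell_{P_\rho}(n)=\ell_{Q_\rho}(n)=(c/a_\rho)(n-2)+d .
\]
Let $e_\rho=(P_\rho+1)\cdots p\,123456$, where the first part is empty if $P_\rho=p$. Then $\bl{P_\rho,m}e_\rho=\bl{6,m'}$ if and only if $m=a_\rho m'+2$. Let $q'$ be the word with $\bl{6,m}q'=\bl{7,m+2}$ for all $m$.

For $n<N$, define $E_n$ by (S1)--(S3) and by the following rules for words of $T$:
\begin{description}
\item[(S4)] $r\bl{6,n}\in E_n$ if and only if $n\in H$, $\lambda(r)\ge n+2$, and either $n$ is starting or the type of $r$ is some $P_\rho$.
\item[(S5)] $r\bl{7,n}\in E_n$ if and only if $n\le1$ or $r\bl{6,n-2}\notin E_{n-2}$.
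\item[(S6)] $r\bl{P_\rho,n}\in E_n$ if and only if $n-2\notin H$ and $n=f(k)+2$ for some $k$ of residue~$\rho$.
\end{description}
Again membership depends only on the last two tokens, and every opening token of level $n$ is in $E_n$. So this is a schedule.

\smallskip\noindent\emph{The language.}
Let $F$ consist of $F_0$ and the following words of $T$:
\begin{itemize}
\item $r\bl{6,n}$, where $n$ is not valid;
\item $r\bl{6,n}$, where $n$ is not starting and the type of $r$ is no $P_\rho$;
\item $r\bl{P_\rho,n}$, where $n$ is not of the form $f(k)+2$ with $k$ of residue $\rho$.
\end{itemize}
Then $F$ is a filter. It is regular, since its conditions on levels are ultimately periodic. Let $\cM$ consist of $T\setminus F$ and the languages $T\cup Te$, where $e$ ranges over $2$, $23456$, $q$, $q'$, the words $e_\rho$, and the one-letter words $P_\rho$. The definition of $\cM$ mentions neither $H$ nor $N$, and an automaton for $L(\cM)$ can be computed from the machine.

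\smallskip\noindent\emph{Admissibility.}
By Lemma~\ref{lem:adm}, we need only show that $P_\rho$, $e_\rho$ and $q'$ are links. The word $P_\rho$ is a link from $Q_\rho$ to $P_\rho$, since it preserves the level and $P_\rho$ is not opening.

For $e_\rho$, let $r\bl{P_\rho,m}\in E$. Then $m=f(k)+2$, where $k$ has residue $\rho$ and $f(k)\notin H$. Hence $\bl{P_\rho,m}e_\rho=\bl{6,k}$ and $k\notin H$. By (S4), $r\bl{6,k}\notin E$. So (L1) holds, and (L2) is vacuous.

For $q'$, let $r\bl{6,m}\in E$, so that $m\in H$ and $\lambda(r)\ge m+2$. Condition (L1) follows from (S5). For (L2), let $r\in E$. Then $m+2<N$, so $\bl{7,m+2}\in E$ and $m$ is not starting. By (S4), the type of $r$ is some $P_\rho$. By (S6), $\lambda(r)-2\notin H$. Hence $\lambda(r)>m+2$.

\smallskip\noindent\emph{The front stars.}
Let $n\le N$ and $w=rh\in W_n$, where $h$ is a token of level $m$. By Lemma~\ref{lem:level}, $w\notin F$ and $m\le n$. Put $U=T\cup Tq'$. We first note that
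\begin{equation}\label{eq:barrier}
 w\bl{6,n-2}\notin E_{n-2}\qquad\text{if } n\ge2 .
\end{equation}
Indeed, $\bl{6,n-2}\notin T$, so $\bl{7,n}\in U[n]$ by Remark~\ref{rem:short}. Hence $w\bl{6,n-2}q'=w\bl{7,n}\in U[n]$, and (\ref{eq:barrier}) follows from the same remark.

If $m=n=N$, then $n-2$ is a starting number in $H$, and (S4) contradicts~(\ref{eq:barrier}). Thus $m<N$. We show that $w\in E_m$. For the types $1,\ldots,5$ and $Q_\rho$, this follows from Lemma~\ref{lem:level} and (S1)--(S3). For the other types we use Remarks~\ref{rem:eps} and~\ref{rem:short}, by which $w\notin E_le$ whenever $l<n$ and $T\cup Te\in\cM$.

If $h$ has type $7$ and $w\notin E_m$, then $w\in E_{m-2}q'$ by (S5), which is impossible.

If $h$ has type $P_\rho$, then $w=r\bl{Q_\rho,m}P_\rho\in E_mP_\rho$, and so $m=n$. Since $w\notin F$, we have $m=f(k)+2$ for some $k$ of residue $\rho$. By (\ref{eq:barrier}) and (S4), $m-2\notin H$. Hence $w\in E_m$.

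If $h$ has type $6$, then Lemma~\ref{lem:level} and $w\notin F$ show that $m$ is valid and that all conditions of (S4) hold, except possibly $m\in H$. Suppose that $m\notin H$. Then $m$ is running, say of residue $\rho$, and $f(m)\notin H$. Put $l=f(m)+2<m$. By (S6), $w=r\bl{P_\rho,l}e_\rho\in E_le_\rho$, which is impossible.

So $w\in E_m$, and $m=n$ by Remark~\ref{rem:eps}. Therefore $W_n\subseteq E_n$ for $n<N$, and $W_N=\emptyset$ if $N$ is finite. As in the proof of Theorem~\ref{thm:main}, $\bl{5,n}\in E_n\cap T[n]$ for $n<N$. By Theorem~\ref{thm:stars}, $\nu(L(\cM))=N$, and this is finite if and only if the machine halts. Proposition~\ref{prop:code} reduces the alphabet to two letters.
\qed
\end{proof}

{\bf Unary Languages:}
Two letters are necessary in Theorems~\ref{thm:main} and~\ref{thm:undec}. Let $L\subseteq a^*$ be non-empty, and suppose that $a^k\in\sigma(L)$ for some $k\ge1$. Then $\tau(L)$ has at most one word in each class of lengths modulo $k$, and so it is finite. A non-empty finite language has a trivial front star, as one sees by considering a longest word. Thus $\nu(L)\le1$, and $L=a^*$ meets the bound.

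\section{Conclusions}

The canonical decomposition of a regular language into front stars need not be finite, and no algorithm can tell when it is. Table~\ref{tab:sum} collects the results. By reversal, they also hold for the removal of stars from the right.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||l||c|c|c||}
\hline\hline
 & \ largest $\nu(L)$\ \ & \ bound on finite $\nu(L)$\ \ & \ termination\ \ \\
\hline\hline
\ one letter & $1$ & $1$ & always\\
\hline
\ two or more letters\ \ & $\infty$ & not computable & undecidable\\
\hline\hline
\end{tabular}
\end{center}
\caption{Star removal in regular languages.}
\label{tab:sum}
\end{table}

\end{document}
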